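\documentclass[10pt,reqno,oneside]{article}
\usepackage{amsmath,amsthm,mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[1]{\medskip\noindent\texttt{Step #1.}}

\title{A short proof of Gevrey well-posedness\\ for the inviscid inflow-outflow problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
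\maketitle

\begin{abstract}
Kukavica, O\.za\'nski, and Xu showed that the 2D Euler equations in a periodic channel, with unit normal velocity and prescribed incoming vorticity, are globally well-posed in every Gevrey class of exponent $s>1$. We give a short, self-contained proof. All derivatives are estimated in the supremum norm along particle trajectories. This leads to one bilinear inequality, which yields both the smooth solution and its Gevrey bounds. No energy estimates and no induction on the order of differentiation are needed. The proof applies to all data satisfying the necessary compatibility conditions, and it also covers $s=1$.
\end{abstract}

\noindent{\em Keywords:\/} Euler equations, inflow-outflow problem, Gevrey regularity, characteristics

\section{Introduction}\label{sec_intro}

An ideal fluid passing through the channel $\Omega\coloneqq\T\times[0,1]$, where $\T=\R/\mathbb{Z}$, obeys the Euler equations
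\begin{equation}\label{euler}
 u_t+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0,
\end{equation}
with $u$ and $p$ periodic in $x_1$. We let the fluid enter through $S\coloneqq\{x_2=0\}$ and leave through $\widetilde S\coloneqq\{x_2=1\}$ with unit normal speed, and we specify the vorticity $\omega=\p_1u_2-\p_2u_1$ at the entrance:
\begin{equation}\label{bc}
 u_2=1\ \text{ on }S\cup\widetilde S,\qquad \omega|_S=\eta,\qquad u|_{t=0}=u_0 .
\end{equation}
Here $\eta=\eta(x_1,t)$ is smooth, and $u_0$ is a smooth divergence-free field whose second component equals $1$ on $\p\Omega$. We write $\omega_0\coloneqq\curl u_0$, and $c_0$ stands for the mean of the first component of $u_0$.

Classical planar flows with prescribed entering vorticity go back to Yudovich~\cite{Y}. For later developments, including the 3D problem, see Antontsev, Kazhikhov, and Monakhov~\cite{AKM}, Gie, Kelliher, and Mazzucato~\cite{GKM}, and Guo and Wang~\cite{GW}. Kukavica, O\.za\'nski, and Sammartino~\cite{KOS} found that, in the analytic class, the normal velocity is the only boundary datum needed for local well-posedness. Kukavica, O\.za\'nski, and Xu~\cite{KOX} then showed that in Gevrey classes with $s>1$ one may prescribe $\eta$ as well, and that the resulting solution is global. Our aim is to give a simpler proof of their theorem.

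We work with the vorticity. Let $\Delta^{-1}$ be the inverse of the Dirichlet Laplacian on $\Omega$, let $\nabla^\perp\coloneqq(-\p_2,\p_1)$, and set
\begin{equation}\label{bs}
 u[g]\coloneqq\nabla^\perp\Delta^{-1}g+\Bigl(c_0+\int_0^t\!\!\int_\Omega g,\ 1\Bigr).
\end{equation}
As we recall in Section~\ref{sec_prelim}, the problem \eqref{euler}--\eqref{bc} is equivalent to $u=u[\omega]$ together with
\begin{equation}\label{vort}
 \omega_t+u[\omega]\cdot\nabla\omega=0,\qquad \omega|_S=\eta,\qquad\omega|_{t=0}=\omega_0 .
\end{equation}
Write $D^\alpha=\p_1^{\alpha_1}\p_2^{\alpha_2}\p_t^{\alpha_3}$ for $\alpha\in\N_0^3$. The Gevrey hypothesis is that, for some locally bounded $N_0,N\colon[0,\infty)\to[1,\infty)$,
\begin{equation}\label{data}
\begin{aligned}
 \|D^\alpha\eta(t)\|_{L^2(S)}&\le N_0(t)N(t)^{|\alpha|}|\alpha|!^s &&\text{if }\alpha_2=0,\ t\ge0,\\
 \|D^\alpha\omega_0\|_{L^2(\Omega)}&\le N_0(0)N(0)^{|\alpha|}|\alpha|!^s &&\text{if }\alpha_3=0 .
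\end{aligned}
\end{equation}

The data must also match on $S$ at $t=0$. Suppose that $\omega$ solves \eqref{vort} and is continuous in time with values in every $H^k$. Repeated use of the equation shows that $\omega$ is smooth in $(x,t)$. Moreover, $\p_t^k\omega|_{t=0}=\omega_k$, where the functions $\omega_k\in C^\infty(\Omega)$ are computed from $u_0$ alone by
\begin{equation}\label{jets}
 \omega_{k+1}\coloneqq-\sum_{j=0}^k\binom kj U_j\cdot\nabla\omega_{k-j},\qquad
 U_0\coloneqq u_0,\qquad U_{j+1}\coloneqq\nabla^\perp\Delta^{-1}\omega_{j+1}+\Bigl(\int_\Omega\omega_{j},\,0\Bigr).
\end{equation}
Such a solution can therefore exist only if
\begin{equation}\label{comp}
 \p_t^k\eta|_{t=0}=\omega_k|_S,\qquad k\ge0 .
\end{equation}

\begin{Theorem}[Global Gevrey solutions]\label{T}
Let $s\ge1$, and assume \eqref{data} and \eqref{comp}. Then \eqref{euler}--\eqref{bc} has exactly one solution with $\omega\in C([0,\infty);H^k)$ for all $k\geq 0$. It satisfies
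\begin{equation}\label{goal}
 \|D^\alpha\omega(t)\|_{L^2(\Omega)}\le\|D^\alpha\omega(t)\|_{L^\infty(\Omega)}\le L_0(t)L(t)^{|\alpha|}|\alpha|!^s,\qquad t\ge0,\quad\alpha\in\N_0^3,
\end{equation}
where, for given $s$ and $c_0$, the functions $L_0,L\ge1$ are determined by $N_0$ and $N$.
\end{Theorem}

For $s>1$ and $c_0=0$, the normalization used in \cite{KOX}, this is \cite[Theorem~1.2]{KOX}. That paper uses the local boundedness of $N_0$ and $N$ tacitly, and it identifies $\eta(\cdot,0)$ with $\omega_0$ without writing out \eqref{comp}. Since \eqref{comp} is necessary, stating it excludes no data for which the conclusion holds. It cannot be dropped, as the example $\omega_0=0$, $\eta=t$ shows. Note also that \eqref{data} involves only spatial derivatives of $\omega_0$. The Gevrey bounds on the time derivatives $\omega_k$ are part of the conclusion.

The instability described in \cite{KOS} comes from the freedom which \eqref{comp} leaves when $s>1$.

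\begin{Corollary}[Non-uniqueness, cf.~\cite{KOX}]
Let $s>1$, and let $u_0$ be as in Theorem~\ref{T}, for instance $u_0=(0,1)$. Then \eqref{euler} has a continuum of global $s$-Gevrey solutions with $u(0)=u_0$ and $u_2=1$ on $\p\Omega$.
\end{Corollary}

To see this, add to $\eta$ any multiple of $\exp(-t^{-1/(s-1)})$, which is $s$-Gevrey and vanishes to infinite order at $t=0$. For $s=1$ there is no such freedom, because $\eta$ is then analytic in time and \eqref{comp} determines it.

The proof in \cite{KOX} is based on $L^2$. It first develops a global $H^k$ theory, using a BMO inequality, a $W^{1,4}$ bound, and nested inductions. It then runs coupled inductions for boundary and interior Gevrey coefficients. Traces and products cost derivatives in $L^2$, and the losses are recovered through elliptic smoothing and binomial sums that require $s>1$. In the supremum norm, traces and products cost nothing. We can thus treat all terms of the Leibniz formula alike and absorb the boundary terms into the interior norm. The only factorial inequality needed for this is $k!\,l!\le(k+l-1)!$. The resulting estimate, Proposition~\ref{P2}, replaces both the $H^k$ theory and the Gevrey inductions.

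Several ingredients are borrowed. From \cite{KOX} we take the formula for the mean of $u_1$, the linear iteration, the odd reflection, the small weight on $\p_2$ (see also \cite{KOS}), and the use of the equations to trade $\p_2$ for $\p_1$ and $\p_t$. A decreasing Gevrey radius is a standard device \cite{LO,KV}, and here it acts like Bielecki's exponential weight~\cite{B}. The logarithmic gradient bound follows the classical pattern of \cite{W,K,BKM}. Weighted supremum estimates along characteristics are used for first derivatives in inflow problems in \cite{GW}. Compatibility conditions, and the subtraction of an approximate solution, are familiar from hyperbolic mixed problems; see \cite{RM}. No result from these papers is assumed below.

\section{Proof of Theorem~\ref{T}}\label{sec_proof}

In this section we derive the theorem from two propositions, whose proofs occupy Sections~\ref{sec_prelim}--\ref{sec_gev}. Fix $T>0$, and put
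\[
 Q_t\coloneqq\Omega\times[0,t],\qquad Q\coloneqq Q_T,\qquad\Sigma\coloneqq S\times[0,T],\qquad\Gamma\coloneqq Q_0\cup\Sigma .
\]
For a vector or a matrix, $|\cdot|$ is the largest modulus of an entry, and $\|\cdot\|_\infty$ is the supremum over $\Omega$. The letter $C$ denotes absolute constants. We call a constant \emph{controlled} if it depends only on $T$, $s$, $c_0$, and the suprema of $N_0$ and $N$ on $[0,T]$. Generic controlled constants are denoted by $J$. By \eqref{data}, the embeddings $H^1(S)\subset L^\infty$ and $H^2(\Omega)\subset L^\infty$, and $(n+2)!\le2\cdot3^nn!$, there is a controlled $R\ge1$ such that
\begin{equation}\label{R}
 \sup_\Sigma|D^\alpha\eta|\le R^{|\alpha|+1}|\alpha|!^s\quad(\alpha_2=0),\qquad
 \|D^\alpha\omega_0\|_\infty\le R^{|\alpha|+1}|\alpha|!^s\quad(\alpha_3=0).
\end{equation}

\step{1} We set up the iteration.\medskip

Let $\cA$ be the set of all $g\in C^\infty(Q)$ with $\p_t^kg|_{t=0}=\omega_k$ for every $k\ge0$. For $g\in\cA$, consider the linear problem
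\begin{equation}\label{lin}
 f_t+u[g]\cdot\nabla f=0,\qquad f|_\Sigma=\eta,\qquad f|_{t=0}=\omega_0 .
\end{equation}

\begin{Proposition}\label{P1}
For $g\in\cA$, the problem \eqref{lin} has a unique smooth solution $f=\Phi g$, and $\Phi g\in\cA$. For $g,\bar g\in\cA$ and $t\le T$,
\begin{equation}\label{diff}
 \sup_{Q_t}|\Phi g-\Phi\bar g|\le C(1+T)\sup_Q|\nabla\Phi g|\int_0^t\sup_{Q_\sigma}|g-\bar g|\,\dd\sigma .
\end{equation}
Moreover, there are a controlled $K\ge1$ and a nonempty set $\cB\subset\cA$, closed in $C^\infty(Q)$, such that $\Phi(\cB)\subset\cB$ and
\begin{equation}\label{K}
 \sup_Q|u[g]|\le K,\qquad\sup_Q|\Phi g|+\max_{|\alpha|=1}\sup_Q|D^\alpha\Phi g|\le K,\qquad g\in\cB .
\end{equation}
\end{Proposition}

\step{2} We introduce the norms and state the main estimate.\medskip

Let $0<r\le\epsilon\le1/2$. We use the same estimate in two settings. Each consists of a set $E$, weighted derivatives $Z=(Z_1,Z_2,Z_3)$, and finite numbers $d_n$ which measure the data:
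\begin{align*}
 &\text{(I)}&E&=Q_0,&Z&=(\p_1,\epsilon\p_2,\epsilon^2\p_t),&d_n&=R^{n+1};\\
 &\text{(II)}&E&=Q,&Z&=(\p_1,\epsilon\p_2,\p_t),&d_n&=\max\Bigl\{R^{n+1},\ \max_{|\alpha|=n}\frac{\|\p_1^{\alpha_1}\p_2^{\alpha_2}\omega_{\alpha_3}\|_\infty}{n!^s}\Bigr\}.
\end{align*}
Setting (I) serves only to bound the numbers $d_n$ of setting (II). With $\tau(t)\coloneqq r\ee^{-t/\epsilon^2}$, define for $f\in C^\infty(Q)$
\begin{equation}\label{norm}
 [f]_0\coloneqq\sup_E|f|,\qquad[f]_n\coloneqq\max_{|\alpha|=n}\,\sup_E\frac{\tau^{n-1}}{n!^s}|Z^\alpha f|\quad(n\ge1),\qquad\|f\|_{m,r}\coloneqq\sum_{n=0}^m[f]_n .
\end{equation}
For $n\geq1$, the quantity $[f]_n$ is $r^{n-1}$ times a finite number independent of $r$. Hence, by \eqref{K},
\begin{equation}\label{poly}
 \text{for $f\in\Phi(\cB)$, the map $r\mapsto\|f\|_{m,r}$ is a polynomial with constant term at most $K$.}
\end{equation}
Given $m\ge2$, we call $r\in(0,\epsilon]$ \emph{$m$-admissible} if $\sum_{n=2}^mr^{n-1}d_n\le1$. These $r$ form a nonempty interval with left endpoint $0$.

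\begin{Proposition}\label{P2}
There is $\epsilon\in(0,1/2]$, depending only on $K$, such that the following holds in both settings. If $m\ge2$, $r$ is $m$-admissible, and $g\in\cB$, then
\[
 \|g\|_{m,r}\le4K\qquad\text{implies}\qquad\|\Phi g\|_{m,r}\le3K .
\]
\end{Proposition}

We fix this $\epsilon$ for the rest of the section.

\step{3} We construct the smooth solution and show that it is unique.\medskip

Pick $\omega^{(0)}\in\Phi(\cB)$, and let $\omega^{(j+1)}\coloneqq\Phi\omega^{(j)}$. We work in setting (II). Given $m\geq2$, use \eqref{poly} to choose an $m$-admissible $r$ with $\|\omega^{(0)}\|_{m,r}\le4K$. By Proposition~\ref{P2}, all the iterates obey the same bound. The sequence is thus bounded in $C^m(Q)$ for every $m$.

By \eqref{diff} and \eqref{K}, the functions $\delta_j(t)\coloneqq\sup_{Q_t}|\omega^{(j+1)}-\omega^{(j)}|$ satisfy $\delta_{j+1}(t)\le J\int_0^t\delta_j$, so $\delta_j(T)\le2K(JT)^j/j!$. Therefore $\omega^{(j)}$ converges uniformly, and by the Arzel\`a--Ascoli theorem it converges in every $C^m(Q)$. The limit $\omega$ lies in $\cB$ and solves \eqref{vort}, that is, $\omega=\Phi\omega$.

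Any solution of \eqref{vort} which belongs to $C([0,T];H^k)$ for all $k$ lies in $\cA$, as noted before \eqref{jets}, and is a fixed point of $\Phi$. It equals $\omega$ by \eqref{diff} and Gronwall's inequality. In particular, the solutions obtained for different $T$ agree, and they define a global solution.

\step{4} We prove the Gevrey bound.\medskip

Consider either setting. Since $\omega=\Phi\omega$, Proposition~\ref{P2} shows that $\|\omega\|_{m,r}\notin(3K,4K]$ whenever $r$ is $m$-admissible. By \eqref{poly} and the intermediate value theorem,
\begin{equation}\label{boot}
 \|\omega\|_{m,r}\le3K\qquad\text{for every $m$-admissible $r$.}
\end{equation}
Suppose that $d_n\le M^{n+1}$ for all $n\ge2$, with some $M\ge1$. Then $r=\epsilon M^{-3}$ is $m$-admissible for all $m$, since $r^{n-1}d_n\le2^{1-n}$ for $n\geq2$. The weights in $Z$ are at least $\epsilon^2$, so \eqref{boot} gives
\begin{equation}\label{final}
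 |D^\alpha\omega|\le3K\bigl(\epsilon^{-3}M^3\ee^{t/\epsilon^2}\bigr)^{|\alpha|}|\alpha|!^s\quad\text{on }E,\qquad\alpha\in\N_0^3 .
\end{equation}
In setting (I) we may take $M=R$. Since $D^\alpha\omega=\p_1^{\alpha_1}\p_2^{\alpha_2}\omega_{\alpha_3}$ on $Q_0$, the bound \eqref{final} then shows that in setting (II) we may take $M=3K\epsilon^{-3}R^3$. With this $M$, the bound \eqref{final} holds on all of $Q$. The constants $K$, $\epsilon$, and $M$ are controlled, and $T$ is arbitrary. This proves \eqref{goal}, and with it Theorem~\ref{T}.\hfill$\Box$\medskip

The remaining sections supply the two propositions. Section~\ref{sec_prelim} treats the vorticity formulation and linear transport, and Section~\ref{sec_vel} contains the bounds on $u[g]$. Proposition~\ref{P1} is proved in Section~\ref{sec_lip}, and Proposition~\ref{P2} in Section~\ref{sec_gev}.

\section{Preliminaries}\label{sec_prelim}

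We rely on the following textbook facts.
\begin{itemize}
\item The operator $\Delta^{-1}$ is continuous on $C^\infty(\Omega)$. It thus preserves $C^\infty(Q)$, where it commutes with $\p_1$ and $\p_t$.
\item The Green function of a flat two-dimensional torus is smooth away from $0$, and near $0$ it differs from $(2\pi)^{-1}\log\sqrt{x_1^2+x_2^2}$ by a smooth function.
\item Every sequence in $C^\infty(\Omega)$ is the sequence of time derivatives at $t=0$ of a function in $C^\infty(Q)$ (Borel's lemma, see \cite[Theorem~1.2.6]{H}).
\item Smooth functions on a closed half-space extend smoothly to the whole space, by a linear operator acting in the normal variable only \cite{S}.
\end{itemize}

We first justify \eqref{vort}. Let $u$ be divergence-free, with $u_2=1$ on $\p\Omega$ and $\omega=\curl u$. The field $u-(\int_\Omega u_1,1)$ is tangent to $\p\Omega$, and its first component has mean zero. It therefore has a periodic stream function vanishing on both $S$ and $\widetilde S$, and so it equals $\nabla^\perp\Delta^{-1}\omega$. Next, $F\coloneqq u_t+u\cdot\nabla u$ is the gradient of a periodic function exactly when $\curl F=0$ and $\int_\Omega F_1=0$. Since
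\[
 \curl F=\omega_t+u\cdot\nabla\omega,\qquad
 \int_\Omega F_1=\frac{\dd}{\dd t}\int_\Omega u_1+\int_{\widetilde S}u_1-\int_Su_1=\frac{\dd}{\dd t}\int_\Omega u_1-\int_\Omega\omega,
\]
the problem \eqref{euler}--\eqref{bc} is equivalent to \eqref{vort} with $u=u[\omega]$.

Now let $u\in C^\infty(Q)$ be any field with $u_2=1$ on $\p\Omega$, and put $\cL\coloneqq\p_t+u\cdot\nabla$. Extend $u$ to a smooth, compactly supported field on $\T\times\R\times\R$, and let $X(\sigma)=X(\sigma;x,t)$ be its trajectory with $X(t)=x$. During $[0,T]$, a trajectory can cross each of $S$ and $\widetilde S$ only upwards, and hence at most once. The backward trajectory from $(x,t)\in Q$ therefore stays in $Q$ until it meets $\Gamma$, at a time $\theta=\theta(x,t)\in[0,t]$. For $h\in C^1(Q)$ we get
\begin{equation}\label{char}
 h(x,t)=h(X(\theta),\theta)+\int_\theta^t(\cL h)(X(\sigma),\sigma)\,\dd\sigma .
\end{equation}
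We call a function in $C^\infty(Q)$ \emph{flat} if all its derivatives vanish at $t=0$.

\begin{Lemma}[Transport with flat forcing]\label{L_flat}
If $F$ is flat, then there is a flat $h$ with $\cL h=F$ and $h|_\Gamma=0$.
\end{Lemma}

\begin{proof}
Extend $F$ by zero to $t<0$, and then smoothly across $t=T$ and $x_2=0,1$. The extension still vanishes for $t\le0$. Define
\[
 h(x,t)\coloneqq\int_{\theta(x,t)}^tF(X(\sigma;x,t),\sigma)\,\dd\sigma .
\]
We check that $h$ is smooth near a given point of $Q$. If $X(\theta)\notin S$ for this point, then $\theta=0$ nearby, and the claim is clear. If $X(\theta)\in S$, then $\p_\sigma X_2=1$ at $\sigma=\theta$. The implicit function theorem gives a smooth local solution $\sigma=\tilde\theta(x,t)$ of $X_2(\sigma;x,t)=0$, and $\theta=\max\{\tilde\theta,0\}$ at nearby points of $Q$. As $F$ vanishes at negative times, we may replace $\theta$ by $\tilde\theta$ in the integral. Thus $h$ is smooth in this case too.

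Since $\theta$ is constant along trajectories and $\theta=t$ on $\Gamma$, we have $\cL h=F$ and $h|_\Gamma=0$. Finally, $|h(x,t)|\le t\sup_{Q_t}|F|=O(t^k)$ for every $k$, so $h$ is flat.
\end{proof}

\section{Velocity estimates}\label{sec_vel}

Throughout this section, $g\in C^\infty(Q)$ and $u=u[g]$. The relations $\curl u=g$ and $\nabla\cdot u=0$ can be written as
\begin{equation}\label{divcurl}
 \p_2u=(\p_1u_2-g,\,-\p_1u_1).
\end{equation}

\begin{Lemma}[Kernel bounds]\label{L_ker}
At each time,
\begin{align}
 \|\nabla^\perp\Delta^{-1}g\|_\infty&\le C\|g\|_\infty,\label{sup}\\
 \|\nabla u\|_\infty&\le C(1+\|g\|_\infty)\log(\ee+\|\nabla g\|_\infty).\label{log}
\end{align}
\end{Lemma}

\begin{proof}
Extend $g$ and $\psi=\Delta^{-1}g$ to the torus $\T\times(\R/2\mathbb{Z})$ as odd functions of $x_2$. Because $\psi=0$ on $\p\Omega$, its extension is $C^1$ and piecewise smooth, so $\Delta\psi=g$ holds on the torus in the sense of distributions. Hence $\nabla^\perp\psi=\kappa*g$, where $\kappa$ is $\nabla^\perp$ of the Green function. We have $|\kappa(x)|\le C|x|^{-1}$ and $|\nabla\kappa(x)|\le C|x|^{-2}$. In particular $\kappa\in L^1$, which gives \eqref{sup}.

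The reflection commutes with $\p_1$, so $\p_1g$ is bounded on the torus by $\|\nabla g\|_\infty$. For $0<\rho\le1/\ee$, take a cutoff $\chi$ supported in $\{|x|\le\rho\}$, equal to $1$ on $\{|x|\le\rho/2\}$, and with $|\nabla\chi|\le C/\rho$. Then
\[
 |\p_1u|=\bigl|(\chi\kappa)*\p_1g+\p_1\bigl((1-\chi)\kappa\bigr)*g\bigr|\le C\rho\|\nabla g\|_\infty+C\log(1/\rho)\|g\|_\infty .
\]
Choose $\rho=(\ee+\|\nabla g\|_\infty)^{-1}$, and use \eqref{divcurl} for $\p_2u$.
\end{proof}

\begin{Lemma}[Higher derivatives]\label{L_vel}
In both settings, for all $m\geq1$ and $0<r\le\epsilon\le1/2$,
\[
 \|u\|_{m,r}\le[u]_0+C\|g\|_{m,r} .
\]
\end{Lemma}

\begin{proof}
Let $|\alpha|=n\ge1$. If $\alpha_2=0$, then $Z^\alpha$ commutes with $\Delta^{-1}$. By \eqref{sup}, the first term of \eqref{bs} contributes at most $C\|Z^\alpha g\|_\infty$ to $|Z^\alpha u|$. The second term contributes only when $\alpha=(0,0,n)$, and then at most $\|Z_3^{n-1}g\|_\infty$. If instead $Z^\alpha=Z_2Z^\beta$, then \eqref{divcurl} gives $Z^\alpha u=\epsilon Z^\beta(Z_1u_2-g,-Z_1u_1)$. Since $\tau\le1$ and $\epsilon\leq 1/2$, the two cases yield
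\[
 [u]_n\le C[g]_n+[g]_{n-1}+\tfrac12[u]_n .
\]
Absorb the last term and sum over $1\le n\le m$.
\end{proof}

\section{Global Lipschitz bounds}\label{sec_lip}

This section contains the proof of Proposition~\ref{P1}. Let $g\in\cA$, $u=u[g]$, and $\cL=\p_t+u\cdot\nabla$.

\step{1} We solve \eqref{lin} and prove \eqref{diff}.\medskip

By \eqref{comp}, the function $g^*\coloneqq g+\eta(x_1,t)-g(x_1,0,t)$ belongs to $\cA$, and it takes the required values on $\Gamma$. By \eqref{jets}, $\cL g^*$ is flat. Let $h$ be given by Lemma~\ref{L_flat} with $F=\cL g^*$. Then $f\coloneqq g^*-h$ lies in $\cA$ and solves \eqref{lin}. It is the only smooth solution, by \eqref{char}.

For $\bar g\in\cA$, the difference $\Phi g-\Phi\bar g$ vanishes on $\Gamma$ and satisfies
\[
 (\p_t+u[\bar g]\cdot\nabla)(\Phi g-\Phi\bar g)=(u[\bar g]-u[g])\cdot\nabla\Phi g .
\]
By \eqref{bs} and \eqref{sup}, we have $|u[\bar g]-u[g]|\le(C+T)\sup_{Q_\sigma}|g-\bar g|$ at time $\sigma$. Thus \eqref{diff} follows from \eqref{char}.

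\step{2} We find $\cB$ and $K$.\medskip

Put $\Lambda_g(t)\coloneqq\log(\ee+\|\nabla g(t)\|_\infty)$, and suppose that $|g|\le R+1$. Then $|u|\le J$ by \eqref{sup}, and $f=\Phi g$ satisfies $|f|\le R$ by \eqref{char} and \eqref{R}. Since $\p_2f=-\eta_t-u_1\p_1\eta$ on $\Sigma$, we also have $|\nabla f|\le J$ on $\Gamma$. Differentiating \eqref{lin} gives $|\cL\nabla f|\le2|\nabla u||\nabla f|$. Gronwall's inequality along trajectories therefore yields
\[
 \|\nabla f(t)\|_\infty\le J\exp\Bigl(2\int_0^t\|\nabla u\|_\infty\Bigr).
\]
In view of \eqref{log}, there is a controlled $B\ge\log(\ee+R^2+1)$ such that
\begin{equation}\label{loggr}
 \Lambda_{\Phi g}(t)\le B+B\int_0^t\Lambda_g\qquad\text{for all $g\in\cA$ with $|g|\le R+1$.}
\end{equation}
Define
\[
 \cB\coloneqq\bigl\{g\in\cA\colon\ |g|\le R+1\text{ on }Q,\quad\Lambda_g(t)\le B\ee^{Bt}\text{ on }[0,T]\bigr\}.
\]
This set is closed in $C^\infty(Q)$, and \eqref{loggr} gives $\Phi(\cB)\subset\cB$. For $g\in\cB$ we now have controlled bounds on $u$, $f$, $\nabla f$, and $f_t=-u\cdot\nabla f$, which is \eqref{K}.

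To see that $\cB\ne\emptyset$, take any $g\in\cA$; one exists by Borel's lemma. Let $\chi(t)\in[0,1]$ be a smooth cutoff, equal to $1$ near $t=0$, on whose support $|g-\omega_0|\le1$ and $|\nabla(g-\omega_0)|\le1$. Then $\omega_0+\chi\,(g-\omega_0)\in\cB$, by \eqref{R}.\hfill$\Box$

\section{The Gevrey estimate}\label{sec_gev}

It remains to prove Proposition~\ref{P2}. We treat the two settings together. Let $g\in\cB$, $f=\Phi g$, $u=u[g]$, and $\cL=\p_t+u\cdot\nabla$, and set
\begin{equation}\label{Pn}
 P_n\coloneqq\sum_{k=1}^n[u]_k[f]_{n+1-k},\qquad\text{so that}\qquad\sum_{n=1}^mP_n\le\|u\|_{m,r}\|f\|_{m,r} .
\end{equation}

\step{1} We bound the commutator: for $|\alpha|=n\ge1$,
\begin{equation}\label{comm}
 \frac{\tau^{n-1}}{n!^s}|\cL Z^\alpha f|\le\frac{2n}{\epsilon}P_n\qquad\text{on }E .
\end{equation}

Since $\cL f=0$, the Leibniz formula gives
\[
 \cL Z^\alpha f=-\sum_{0\neq\beta\le\alpha}\binom\alpha\beta Z^\beta u\cdot\nabla Z^{\alpha-\beta}f .
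\]
Write $k=|\beta|$ and $l=n+1-k$. As $\nabla=(Z_1,\epsilon^{-1}Z_2)$ and $\tau^{n-1}=\tau^{k-1}\tau^{l-1}$, we have
\[
 \tau^{n-1}|Z^\beta u\cdot\nabla Z^{\alpha-\beta}f|\le\frac2\epsilon\,(k!\,l!)^s\,[u]_k[f]_l .
\]
The coefficients $\binom\alpha\beta$ with $|\beta|=k$ add up to $\binom nk$. Moreover, $k!\,l!\le n!$ because $k,l\ge1$. Since $s\ge1$, it follows that
\[
 \binom nk\Bigl(\frac{k!\,l!}{n!}\Bigr)^s\le\binom nk\frac{k!\,l!}{n!}=l\le n,
\]
which proves \eqref{comm}.

\step{2} We bound the incoming values: for $|\alpha|=n\ge2$,
\begin{equation}\label{bdry}
 \frac{\tau^{n-1}}{n!^s}|Z^\alpha f|\le r^{n-1}d_n+2\epsilon P_{n-1}+2\epsilon K[f]_n\qquad\text{on }E\cap\Gamma .
\end{equation}

Recall that $f\in\cA$ and $f|_\Sigma=\eta$. By \eqref{R} and the definition of $d_n$, the left side is at most $r^{n-1}d_n$, except possibly in two cases. In each of them we express one factor of $Z^\alpha$ through $\cL$:
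\begin{align*}
 &\text{setting (I), on $Q_0$, with $\alpha_3\ge1$:}&Z_3&=\epsilon\,(\epsilon\cL-\epsilon u_1Z_1-u_2Z_2);\\
 &\text{setting (II), on $\Sigma$, with $\alpha_2\ge1$:}&Z_2&=\epsilon\,(\cL-u_1Z_1-Z_3).
\end{align*}
The second identity uses $u_2=1$ on $\Sigma$. Let $Z^\beta$ be the product of the other $n-1$ factors. Since $|u|\le K$ and $K\ge1$, in both cases
\[
 |Z^\alpha f|\le\epsilon|\cL Z^\beta f|+2\epsilon K\max_i|Z_iZ^\beta f| .
\]
Multiply by $\tau^{n-1}/n!^s$. By \eqref{comm}, the first term on the right becomes at most $2\tau(n-1)n^{-s}P_{n-1}\le2\epsilon P_{n-1}$. The second becomes at most $2\epsilon K[f]_n$. This proves \eqref{bdry}.

\step{3} We integrate along trajectories and sum.\medskip

Let $|\alpha|=n\ge2$ and $(x,t)\in E$. The backward trajectory from $(x,t)$ stays in $E$ and ends on $E\cap\Gamma$; in setting (I) it is a single point. Apply \eqref{char} to $h=Z^\alpha f$, and multiply by $\tau(t)^{n-1}/n!^s$. Since $\tau(t)\le\tau(\theta)$, the first term is bounded by the right side of \eqref{bdry}. By \eqref{comm}, the integral term is at most
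\[
 \frac{2n}{\epsilon}P_n\int_0^t\ee^{-(n-1)(t-\sigma)/\epsilon^2}\,\dd\sigma\le\frac{2n\epsilon}{n-1}P_n\le4\epsilon P_n .
\]
Therefore
\[
 [f]_n\le r^{n-1}d_n+2\epsilon P_{n-1}+4\epsilon P_n+2\epsilon K[f]_n,\qquad n\ge2 .
\]
Sum over $2\le n\le m$, and add the bound $[f]_0+[f]_1\le K$ from \eqref{K}. Using \eqref{Pn}, the admissibility of $r$, and then Lemma~\ref{L_vel}, we obtain
\begin{equation}\label{bilinear}
 \|f\|_{m,r}\le K+1+\epsilon\bigl(2K+6\|u\|_{m,r}\bigr)\|f\|_{m,r}\le2K+C_*\epsilon\bigl(K+\|g\|_{m,r}\bigr)\|f\|_{m,r},
\end{equation}
where $C_*\ge1$ is an absolute constant. Set $\epsilon\coloneqq(15C_*K)^{-1}$. If $\|g\|_{m,r}\le4K$, then \eqref{bilinear} gives $\|f\|_{m,r}\le2K+\frac13\|f\|_{m,r}$. This norm is finite because $f\in C^\infty(Q)$, and so $\|f\|_{m,r}\le3K$.\hfill$\Box$

\small
\begin{thebibliography}{GKM}

\bibitem[AKM]{AKM} S.~N.~Antontsev, A.~V.~Kazhikhov, and V.~N.~Monakhov, \emph{Boundary value problems in mechanics of nonhomogeneous fluids}, North-Holland, Amsterdam, 1990.

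\bibitem[BKM]{BKM} J.~T.~Beale, T.~Kato, and A.~Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem[B]{B} A.~Bielecki, \emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III \textbf{4} (1956), 261--264.

\bibitem[GKM]{GKM} G.-M.~Gie, J.~P.~Kelliher, and A.~L.~Mazzucato, \emph{The 3D Euler equations with inflow, outflow and vorticity boundary conditions}, arXiv:2203.15180.

\bibitem[GW]{GW} Y.~Guo and Y.~Wang, \emph{Stability of inflow problem for hyperbolic systems}, arXiv:2604.17334.

\bibitem[H]{H} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem[K]{K} T.~Kato, \emph{On classical solutions of the two-dimensional non-stationary Euler equation}, Arch. Rational Mech. Anal. \textbf{25} (1967), 188--200.

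\bibitem[KOS]{KOS} I.~Kukavica, W.~O\.za\'nski, and M.~Sammartino, \emph{The inviscid inflow-outflow problem via analyticity}, arXiv:2310.20439.

\bibitem[KOX]{KOX} I.~Kukavica, W.~O\.za\'nski, and Q.~Xu, \emph{Gevrey instability in the inviscid inflow-outflow problem}, arXiv:2607.04604.

\bibitem[KV]{KV} I.~Kukavica and V.~Vicol, \emph{On the analyticity and Gevrey-class regularity up to the boundary for the Euler equations}, Nonlinearity \textbf{24} (2011), 765--796.

\bibitem[LO]{LO} C.~D.~Levermore and M.~Oliver, \emph{Analyticity of solutions for a generalized Euler equation}, J. Differential Equations \textbf{133} (1997), 321--339.

\bibitem[RM]{RM} J.~B.~Rauch and F.~J.~Massey, \emph{Differentiability of solutions to hyperbolic initial-boundary value problems}, Trans. Amer. Math. Soc. \textbf{189} (1974), 303--318.

\bibitem[S]{S} R.~T.~Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

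\bibitem[W]{W} W.~Wolibner, \emph{Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long}, Math. Z. \textbf{37} (1933), 698--726.

\bibitem[Y]{Y} V.~I.~Yudovich, \emph{The flow of a perfect, incompressible liquid through a given region}, Dokl. Akad. Nauk SSSR \textbf{146} (1962), 561--564.

\end{thebibliography}
\end{document}
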